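\documentclass{llncs}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathtools}

\newcommand\sideheading[1]{\medskip\noindent\textbf{#1}\ }
\newcommand\master{\mathcal{U}}
\newcommand\slave{\mathcal{C}}
\newcommand\pds{\mathcal{P}}
\newcommand\npds{\mathcal{N}}
\newcommand\nfa{\mathcal{A}}
\newcommand\vals{\mathcal{G}}
\newcommand\controls{\mathcal{Q}}
\newcommand\sr{\overline{r}}
\newcommand\sw{\overline{w}}

\begin{document}

\title{A Short Decidability Proof for Parameterised Pushdown Systems with
Non-Atomic Writes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Hague proved that reachability is decidable for a pushdown master and
arbitrarily many pushdown slaves sharing a finite store through non-atomic
reads and writes. We give a short proof, which covers any number of shared
variables and gives the same doubly-exponential time bound. The slave actions
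of a run are \emph{partitioned} into traces of individual slaves. We show that
it is enough for them to be \emph{covered} by such traces, and that this is a
regular condition. Only textbook facts about context-free languages are needed.
\end{abstract}

\section{Introduction}

Parameterised reachability asks whether a system can reach a given state for
some number of its components. When the components are recursive programs, they
are naturally modelled by pushdown systems (PDSs). Two communicating PDSs
already have an undecidable reachability problem~\cite{R00}, yet Kahlon found
that the problem is decidable for an arbitrary number of identical, anonymous
PDSs~\cite{K08}. Hague~\cite{H11} proved decidability in the presence of a
distinguished master process and a finite global store, provided that no
process can read and write in a single step.

We give a new proof of Hague's theorem. Write a run as a word of reads and
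writes. Such a word must meet three conditions: the store can execute it, the
master's actions form a trace of the master, and the remaining positions can be
partitioned into traces of the slave. The first condition is regular and the
second is context-free, so the difficulty lies in the third. We weaken it by
letting the slave traces overlap. This does not change the answer, since several
slaves that claim the same read or write can perform it one after another, with
the same effect on the store. But the slaves now no longer compete for
positions, so each slave action can be checked separately, and a finite
automaton can do so. What remains is to test a context-free language for
emptiness.

Section~\ref{sec:preliminaries} lists the standard facts we need and
Section~\ref{sec:model} recalls the model. The whole proof is in
Section~\ref{sec:result}, and Section~\ref{sec:conclusion} concludes. The
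appendix, on which the proof does not depend, shows that the same argument also
yields the optimal PSPACE bound for one variable.

\sideheading{Related Work}
Hague~\cite{H11} replaces the slaves by one finite automaton for each value,
which describes what a slave must do before that value is first written. These
automata run alongside the master as processes, and overwrite the store with a
special symbol in place of the intermediate writes of a slave. Runs of this
system and of the original one are then translated into each other. The automata
come from a constructive version of a theorem of Ehrenfeucht and
Rozenberg~\cite{ER85}, although a footnote credits a reviewer with noticing that
the effective regularity of upward closures~\cite{ABT08} is enough. From
Hague's paper we take the use of first occurrences and of upward closures, and
the idea of dedicating a slave to each occurrence of an action. That upward
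closures of context-free languages are computable goes back to van
Leeuwen~\cite{vL78}; we include the short argument.

Esparza, Ganty and Majumdar~\cite{EGM16} show that the one-variable problem is
PSPACE-complete. They extend the store with first and useless writes, and prove
copycat, simulation and monotonicity lemmas for the extended system. La Torre,
Muscholl and Walukiewicz~\cite{LMW15} treat more general processes. They pass to
a semantics over sets of slave states, then to one that records which values the
slaves can supply, and then take a downward closure of the master. Their
requirement that each first write be supported by a slave (see
also~\cite{FMW16,CMS18}) is the closest precursor of our
Lemma~\ref{lma:correctness}. Muscholl, Seidl and Walukiewicz~\cite{MSW17} also
begin with a set semantics, and go on to allow process creation, assuming little
more than decidable emptiness. Durand-Gasselin \textit{et al}.~\cite{DEGM15}
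study liveness. They note that the store tolerates repeated actions, and use
this to distribute the run of a slave among several finite-state ones, which are
then analysed through a set abstraction. Our property~(\ref{eq:repeat}) is their
stuttering property, and we use it in the same way.

The ingredients are thus known. Our contribution is to replace the slaves by a
regular \emph{constraint on the word of actions}, whose definition mentions
neither the store nor the master and treats reads and writes alike. This removes
the step that the proofs above have in common, namely defining an intermediate
system or semantics and proving it equivalent to the network.

\section{Preliminaries} \label{sec:preliminaries}

A set of positions $i_1 < \cdots < i_m$ of a word $x = x_1 \ldots x_z$
\emph{spells} the word $x_{i_1} \ldots x_{i_m}$, which is then called a
\emph{subword} of $x$. We write NFA for non-deterministic finite automaton.

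\begin{definition}[Pushdown Systems]
A PDS $\pds = (\controls, \Sigma, \Gamma, \Delta, q_0, \mathcal{F})$ has finite
sets $\controls$ of control states, $\Sigma$ of stack symbols and $\Gamma$ of
letters, an initial state $q_0$, final states $\mathcal{F} \subseteq \controls$,
and a finite set $\Delta$ of rules $(q, a) \xhookrightarrow{\gamma} (q', v)$
with $q, q' \in \controls$, $a \in \Sigma$, $v \in \Sigma^\ast$ and $\gamma \in
\Gamma \cup \{\varepsilon\}$.
\end{definition}

Such a rule leads from any configuration $(q, av')$ to $(q', vv')$. Runs begin
in $(q_0, \bot)$, where $\bot \in \Sigma$ permanently marks the bottom of the
stack. The word labelling a finite run is a \emph{trace} of $\pds$, and $\pds$
\emph{accepts} it if the run ends in a final state. We use two textbook
facts~\cite{HU79}.
\begin{description}
\item[(F1)] Membership and emptiness for PDSs are decidable in polynomial time.
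  Given a PDS and an NFA, a PDS accepting the intersection of their languages
  can be built in polynomial time.
\item[(F2)] (Pumping lemma.) Given a PDS of size $N$ accepting $L$, one can
  compute a number $p \leq 2^{\mathrm{poly}(N)}$ such that every word of $L$
  longer than $p$ has a strictly shorter subword in $L$.
\end{description}
In (F2) one takes $p = 2^h$, where $h$ is the number of non-terminals of a
grammar in Chomsky normal form for $L \setminus \{\varepsilon\}$, and pumps
down.

\section{Non-Atomic Pushdown Systems} \label{sec:model}

We recall the model of~\cite{H11}, directly in its version with $k \geq 1$
variables. Let $\vals = \vals_1 \uplus \cdots \uplus \vals_k$ be a finite set of
values, where $\vals_i$ belongs to the $i$th variable. A \emph{store} is a tuple
in $\vals_1 \times \cdots \times \vals_k$. There are two \emph{actions} for each
$g \in \vals_i$. The read $r(g)$ is enabled when the $i$th variable holds $g$,
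and changes nothing. The write $w(g)$ is always enabled, and sets the $i$th
variable to $g$.

\begin{definition}[Non-Atomic Pushdown Systems and their Networks]
A \emph{non-atomic PDS} (naPDS) is a PDS whose letters are the actions; its
final states play no role. A \emph{network} consists of finitely many naPDSs,
called processes, and an initial store.
\end{definition}

A configuration of a network is a store together with a configuration of each
process. Runs begin with all of these initial. In each step, one process applies
one of its rules. If the rule is labelled by an action, that action must be
enabled and is applied to the store. If it is labelled by $\varepsilon$, the
store is unchanged.

\section{The Parameterised Reachability Problem} \label{sec:result}

\begin{definition}[Parameterised Reachability]
The input consists of a master naPDS $\master$ and a slave naPDS $\slave$ over
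$\vals$, an initial store, and a control state $q$. Let $\npds_n$ be the network
formed by $\master$ and $n$ copies of $\slave$. The question is whether $q$ is
\emph{reachable}, that is, whether $q$ occurs in a run of $\npds_n$ for
some~$n$.
\end{definition}

\begin{theorem}[Hague~\cite{H11}] \label{thm:main}
Parameterised reachability is decidable. It can be decided in
doubly-exponential time, even when the number of variables is part of the input.
\end{theorem}

We first restate the question in terms of words. Add a fresh value $\top$ to
$\vals_1$, and give whichever of $\master$ and $\slave$ has the state $q$ the
rule $(q, a) \xhookrightarrow{w(\top)} (q, a)$ for every stack symbol $a$. Then
$q$ is reachable iff some run ends with $\top$ in the store. To record who
performs an action, write the actions of $\slave$ as $\sr(g)$ and $\sw(g)$. This
gives an alphabet $\Gamma = \Gamma_\master \uplus \Gamma_\slave$ of master and
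slave letters. Define two languages over $\Gamma$.
\begin{itemize}
\item $M$ contains the words whose master letters spell a trace of $\master$. It
  is accepted by the PDS $\master$, with all states made final and with loops
  added to skip slave letters.
\item $S$ contains the words that can be executed from the initial store and
  leave $\top$ in it. It is accepted by a finite automaton whose states are the
  stores.
\end{itemize}
Immediately after a read or a write, the same action is enabled and has no
further effect. Hence, for all $x, y \in \Gamma^\ast$ and $\gamma \in
\Gamma_\slave$,
\begin{equation} \label{eq:repeat}
  x \gamma y \in S \quad\text{implies}\quad x \gamma \gamma y \in S \ .
\end{equation}

A \emph{witness} is a word in $M \cap S$ whose slave positions (those carrying
slave letters) can be partitioned into sets that each spell a trace of $\slave$.
By the definition of a network, \emph{$q$ is reachable iff there is a witness}.
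Indeed, the actions of a run that leaves $\top$ in the store form a witness,
with one set for each slave that acts. Conversely, a witness can be executed
from left to right with one slave for each set, every process making its
$\varepsilon$-moves just before its next action.

\subsection{Regular Justification Languages}

For a slave letter $\gamma$, consider the traces after which a slave can perform
$\gamma$ for the first time:
\[
  L_\gamma = \{\, u \in (\Gamma_\slave \setminus \{\gamma\})^\ast \mid
  u\gamma \text{ is a trace of } \slave \,\} \ .
\]
A PDS for $L_\gamma$ is obtained from $\slave$ by turning each rule labelled
$\gamma$ into an $\varepsilon$-rule to a fresh state, which is the only final
state.

\begin{definition}[Justification Languages]
The language $J_\gamma$ contains the words $x \in \Gamma^\ast$ such that either
$\gamma$ does not occur in $x$, or the part of $x$ before the first $\gamma$ has
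a subword in $L_\gamma$.
\end{definition}

\begin{lemma} \label{lma:regular}
For each $\gamma \in \Gamma_\slave$, one can construct an NFA accepting
$J_\gamma$.
\end{lemma}
\begin{proof}
Let $p$ be the number given by (F2) for $L_\gamma$. By applying (F2) repeatedly,
every word of $L_\gamma$ has a subword in $L_\gamma$ of length at most $p$.
Hence, with $B = \Gamma \setminus \{\gamma\}$,
\[
  J_\gamma \;=\; B^\ast \;\cup
  \bigcup_{\substack{\beta_1 \ldots \beta_m \in L_\gamma \\ 0 \leq m \leq p}}
  B^\ast \beta_1 B^\ast \cdots \beta_m B^\ast \, \gamma \, \Gamma^\ast \ .
\]
The union is finite, and its terms can be listed by membership tests. \qed
\end{proof}

\subsection{Simulating the System}

\begin{lemma} \label{lma:correctness}
There is a witness iff $M \cap S \cap \bigcap_{\gamma \in \Gamma_\slave}
J_\gamma$ is non-empty.
\end{lemma}
\begin{proof}
A witness lies in every $J_\gamma$: if $\gamma$ occurs in it, take the set of
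the partition that contains the first occurrence. The earlier positions of this
set spell a word of $L_\gamma$.

Conversely, let $x = x_1 \ldots x_z$ be in the intersection, and let $i$ be a
slave position. Since $x \in J_{x_i}$, some positions before the first
occurrence of the letter $x_i$, and hence before $i$, spell a word of $L_{x_i}$.
Adding $i$ to them gives a set $P_i$ of slave positions that spells a trace of
$\slave$. As $i \in P_i$, these sets cover the slave positions, but they may
overlap.

To separate them, replace each slave position $j$ by a block of consecutive
copies of the letter $x_j$, one for each $i$ with $j \in P_i$, and let each
$P_i$ use its own copy. The sets spell the same traces as before, and they now
partition the slave positions. The new word is in $M$ because the master letters
are unchanged. It is in $S$ by~(\ref{eq:repeat}), because no block is empty. So
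it is a witness. \qed
\end{proof}

The language $M$ is accepted by a PDS, and $S$ and the finitely many $J_\gamma$
by NFAs, all of which we can construct. By (F1), emptiness of their intersection
is decidable. This proves the decidability claim of Theorem~\ref{thm:main}.

\sideheading{Example}
Take one variable, initially $0$. Suppose that $\master$ reaches $q$ after
$w(1)\,r(3)\,w(0)\,r(3)$, and that the traces of $\slave$ are the prefixes of
$\sr(1)\,\sw(2)\,\sw(3)$. The intersection contains
\[
  w(1)\; \sr(1)\; \sw(2)\; \sw(3)\; r(3)\; w(0)\; \sw(3)\; r(3)\; w(\top) \ .
\]
This is not a witness, since both occurrences of $\sw(3)$ rely on the same
$\sr(1)\,\sw(2)$. The proof chooses $P_2 = \{2\}$, $P_3 = \{2,3\}$, $P_4 =
\{2,3,4\}$ and $P_7 = \{2,3,7\}$. Separating these sets gives the witness
\[
  w(1)\; \sr(1)^4\; \sw(2)^3\; \sw(3)\; r(3)\; w(0)\; \sw(3)\; r(3)\; w(\top)
  \ ,
\]
which labels a run with four slaves.

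\subsection{Complexity}

Let $N$ be the size of the input. In Lemma~\ref{lma:regular} we have $p \leq
2^{\mathrm{poly}(N)}$, and there are at most $(|\Gamma| + 1)^p$ words to test.
So the NFA for $J_\gamma$ is built in doubly-exponential time. There are
$2|\vals|$ such automata, and the automaton for $S$ has at most $|\vals|^k \leq
2^{\mathrm{poly}(N)}$ states. Their product with the PDS for $M$ therefore still
has doubly-exponential size, and (F1) tests it for emptiness in time polynomial
in that size. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions and Future Work} \label{sec:conclusion}

Hague's theorem follows from two observations: being covered by slave traces is
a regular condition, and repeating letters turns a cover into a partition.
Non-atomicity enters only through~(\ref{eq:repeat}), which fails for an
operation such as test-and-set. Since only slave letters are repeated, the proof
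applies unchanged if the master alone is given atomic operations.

The argument spends one slave on each slave position, so it does not apply
directly to infinite runs with finitely many slaves. It would be interesting to
know whether a variant of it can shorten the proofs for
liveness~\cite{DEGM15,FMW16}.

\appendix

\section{Sharper Upper Bounds}

The intersection in Lemma~\ref{lma:correctness} can be tested more economically.
For $k = 1$, the PSPACE bound below is due to Esparza \textit{et al}., who also
prove it optimal~\cite{EGM16}. We use two standard devices: exponential-size
automata for upward closures (see~\cite{BLS15}), and visiting the lighter
subtree of a derivation first, which plays the role of the bounded-index
derivations of~\cite{EGM16}.

\begin{theorem}
Parameterised reachability is in EXPTIME. For each fixed number $k$ of
variables, it is in PSPACE.
\end{theorem}
\begin{proof}
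We first give a smaller NFA for $J_\gamma$. If $\varepsilon \in L_\gamma$, then
$J_\gamma = \Gamma^\ast$ and one state suffices. Otherwise, take a
polynomial-size grammar in Chomsky normal form for $L_\gamma$, with $h$
non-terminals and start symbol $X_0$. Cutting out repetitions of a non-terminal
along a branch shows that every word of $L_\gamma$ has a subword with a
derivation tree of height at most $h$, counted in non-terminals.

The NFA guesses such a tree from left to right. Its states are a sink and the
lists of at most $h$ pairs $(X, d)$ with $1 \leq d \leq h$, where a pair stands
for a pending subtree with root $X$ and height at most $d$. The initial state is
$(X_0, h)$, and all states are final. On reading $\beta$, the NFA may expand the
head of the list zero or more times, each time replacing $(X, d)$ by
$(Y, d-1)(Z, d-1)$ for a production $X \to YZ$ with $d > 1$, and then remove a
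head $(X', d')$ for which $X' \to \beta$ is a production. In addition, every
list loops on all letters except $\gamma$, the empty list moves to the sink on
$\gamma$, and the sink loops on all letters. A tree of height at most $h$ never
has more than $h$ pending subtrees, so this NFA accepts $J_\gamma$. Expansions
preserve the sum of $2^{d-1}$ over the list and removals decrease it, so a run
changes state at most $2^{h-1} + 1$ times.

Let $\nfa$ be the product of these NFAs over all $\gamma \in \Gamma_\slave$. Its
states have polynomial length, its transitions can be tested in polynomial
space, and each of its runs changes state at most $2^{\mathrm{poly}(N)}$ times.
In particular $\nfa$ has exponential size, and (F1) gives the EXPTIME bound.

For fixed $k$, the language $M \cap S$, which does not contain $\varepsilon$,
has a grammar in Chomsky normal form computable in polynomial time. For a
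non-terminal $X$ and states $s, t$ of $\nfa$, we verify that $X$ derives a word
leading from $s$ to $t$ by a procedure $\mathit{check}(s, X, t)$. It
non-deterministically does one of the following.
\begin{enumerate}
\item Verify that $s = t$ and that $X$ derives a word using only letters on
  which $s$ loops. This is an emptiness test for the grammar restricted to those
  letters.
\item Verify that there is a production $X \to \beta$ and a transition from $s$
  to $t$ on $\beta$.
\item Guess a production $X \to YZ$ and a state $s'$. Run one of
  $\mathit{check}(s, Y, s')$ and $\mathit{check}(s', Z, t)$ in a new stack
  frame, and then the other in the current frame.
\end{enumerate}
Each option is sound. Conversely, suppose $X$ derives a word on which $\nfa$ has
a run from $s$ to $t$ with fewer than $2^e$ changes of state. Then $e + 1$
frames suffice, by induction on the derivation tree. If there is no change of
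state, use option~1. Otherwise $e \geq 1$, and we use option~2 or option~3
according to the production at the root. In option~3, one of the two subtrees
accounts for fewer than $2^{e-1}$ changes, and it is given the new frame.

We call $\mathit{check}$ on the initial state of $\nfa$, the start symbol and a
guessed state $t$, allowing polynomially many frames of polynomial size. By
Savitch's theorem (NPSPACE $=$ PSPACE, see~\cite{HU79}), the problem is in
PSPACE. \qed
\end{proof}

\end{document}
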